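\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tT}{\widetilde{T}}
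\newcommand{\tX}{\widetilde{X}}
\newcommand{\tr}{\widetilde{r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\pr}{pr}

\title[The adelic Galois image of a CM abelian variety]{The adelic Galois image of an abelian variety with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field, with complex multiplication (CM) over $\overline{\mathbb{Q}}$, and let $G_A\subseteq \operatorname{GL}(2g,\widehat{\mathbb{Z}})$ be its adelic Galois image. Lozano-Robledo and York have determined $G_A$ for elliptic curves over $\mathbb{Q}$ with $j\neq 0,1728$. We extend their theorem to every dimension, every number field, and every CM type, including the types for which the image is not open in the Mumford--Tate group. We bound the index of $G_A$ in a natural ambient group, give a formula for a level of definition, and give an algorithm that returns a finite description of $G_A$. We also show that, in higher dimension, a level of definition may have to involve unramified primes of good reduction, and that there may be infinitely many minimal levels.
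\end{abstract}

\maketitle

\section{Introduction}

Let $F\subseteq\Qb\subseteq\CC$ be a number field with absolute Galois group $\Gal_F$, and let $A/F$ be an abelian variety of dimension $g\geq 1$. A basis of $H_1(A(\CC),\Z)$ identifies the adelic Tate module $\varprojlim A[N]$ with $\Zh^{2g}$, and gives a representation
\[ \rho_A\colon \Gal_F\to \GL(2g,\Zh), \]
whose image we call $G_A$. For $g=1$, the determination of $G_A$ is the subject of Mazur's ``Program B.'' We say that $A$ has CM if $\End(A_{\Qb})\otimes\Q$ contains an \'etale $\Q$-algebra of dimension $2g$. We do not require that $A$ be simple, that its endomorphisms be defined over $F$, or that they form a maximal order.

For elliptic curves without CM, Zywina \cite{zywina} has given an algorithm for the adelic image. In the CM case, the $\ell$-adic images over $\Q(j(E))$ were classified by Lozano-Robledo \cite{lozano}, and Rouse, Sutherland, and Zureick-Brown \cite[Section 12]{rszb} showed how to compute them. Lombardo \cite{lombardo} and Bourdon and Clark \cite{bc} bounded the adelic index. Campagna and Pengo found a formula for this index \cite{cp2} and studied the entanglement of division fields \cite{cp1}. The work closest to ours is that of Lozano-Robledo and York \cite[Theorem 1.1]{lry}. For $E/\Q$ with CM and $j(E)\neq 0,1728$, they show that $G_E$ has index $2$ in an explicit group $\cN_{\delta,\phi}$, that it is the full inverse image in that group of its reduction modulo an explicit integer $M$, and that this reduction is computable.

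Less is known when $g\geq 2$. Ribet \cite{ribet} estimated the degrees of the division fields of a CM abelian variety, and Lombardo \cite{lombardo} gave explicit $\ell$-adic index bounds for simple varieties whose endomorphisms are defined over the base field. Adelically there is a new obstacle. After a finite extension of $F$, the group $G_A$ lies in the adelic points of the Mumford--Tate group $T$, but it is open there if and only if $A$ is \emph{Hodge-maximal}. For this we refer to Cadoret and Moonen \cite[Theorem A and Remark 2.6]{cm}, who build on work of Serre and Wintenberger. These results give neither a level nor the image itself. They also show that, in general, no level exists relative to $T$.

Our aim is to prove the theorem of Lozano-Robledo and York for all CM abelian varieties over all number fields. Let $\lambda\colon \tT\to T$ be the largest isogeny of tori to which the Hodge cocharacter lifts, and let $z$ be the exponent of its kernel. Hodge-maximality means that $z=1$, and this always holds for $g\leq 3$. Writing $\Af$ for the finite ad\`eles of $\Q$, we put
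\[ \cC_A=\GL(2g,\Zh)\cap \lambda(\tT(\Af)) \qquad\text{and}\qquad \cN_A=G_A\cdot \cC_A. \]
These groups take the place of the Cartan subgroup and its normalizer. Let $\pi_N\colon \cN_A\to\GL(2g,\Z/N\Z)$ be reduction modulo $N$. Following \cite{lry}, we call $N$ a \emph{level of definition} if $G_A=\pi_N^{-1}(\pi_N(G_A))$, that is, if $\ker\pi_N\subseteq G_A$.

\begin{theorem}\label{main}
Let $A$ be an abelian variety of dimension $g$ with CM, defined over any number field $F$.
\begin{enumerate}
\item The set $\cN_A$ is a closed subgroup of $\GL(2g,\Zh)$, and $[\cN_A:G_A]$ divides $w\cdot|H_1(\Gamma,\tX)|\cdot[L:K]$. In particular, $[\cN_A:G_A]\leq c(g)[F:\Q]$ for an effective constant $c(g)$.
\item Let $e$ be either of the integers $z[\cN_A:G_A]$ and $zw[L:\Q]$, and let
\[ M=\prod_{p\in S\cup\Omega}p^{1+v_p(2e)}. \]
Then $G_A=\pi_M^{-1}(\pi_M(G_A))$.
\item There is an algorithm which, from equations for $A$, computes such an $M$, the finite group $\pi_M(G_A)$, and finitely many morphisms $f_i\colon U_i\to\GL(2g)$ of affine varieties over $\Q$ such that
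\[ \cN_A=\GL(2g,\Zh)\cap\bigcup_i f_i(U_i(\Af)). \]
\end{enumerate}
\end{theorem}

Here $\tX$ is the cocharacter group of $\tT$, the field $K$ is the splitting field of $T$, and $\Gamma=\Gal(K/\Q)$. The integer $w$ is the order of $T(\Q)\cap\GL(2g,\Z)$, and $L$ is the smallest extension of $FK$ over which $\rho_A$ takes values in $T$. The set $S$ consists of the primes that ramify in $F$ or lie below a place of bad reduction. Finally, $\Omega$ is a finite set of auxiliary primes, chosen in terms of $K$ and $z$ alone, which is empty if $z=1$. Section \ref{sec-notation} contains the precise definitions.

Parts (2) and (3) describe $G_A$ by a finite amount of data. This data answers questions about all primes at once, such as the following.

\begin{corollary}\label{cor-decide}
The index $[\cN_A:G_A]$ and the smallest level of definition are computable. Given CM abelian varieties $A/F$ and $A'/F'$ of dimension $g$, one can decide whether $G_A$ and $G_{A'}$ are conjugate in $\GL(2g,\Zh)$.
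\end{corollary}

The case of elliptic curves suggests that $\Omega$ should be unnecessary, and that the smallest level should divide all the others (see \cite[Proposition 3.14]{lry}). Both expectations are false.

\begin{theorem}\label{thm-counter}
Let $J$ be the Jacobian of $y^2=x^{23}+1$, which has good reduction outside $\{2,23\}$. There is a number field $F$ of degree $66$, unramified outside $\{7,23\}$, with the following properties.
\begin{enumerate}
\item No product of powers of $2$, $7$, and $23$ is a level of definition for $J/F$.
\item For one such product $M_1$, the integer $qM_1$ is a level of definition for $J/F$ for infinitely many primes $q$.
\end{enumerate}
In particular, infinitely many levels of definition for $J/F$ are minimal with respect to divisibility.
\end{theorem}

We illustrate Theorem \ref{main} in dimensions $1$ and $2$.

\begin{example}
Let $E/\Q$ have CM by an order $\OO$, with $j(E)=0,1728$ allowed. Then $z=1$, $L=K$, $\tX=\Z[\Gamma]$, and $w=|\OO^\times|$, and $\cN_E$ is conjugate to $\cN_{\delta,\phi}$. The bound in part (1) is $w$, which is the exact index by \cite{cp2}. Part (2) gives the level $\prod p^{1+v_p(2w)}$, where $p$ runs over the primes of bad reduction.
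\end{example}

\begin{example}\label{ex-intro}
Let $A/\Q$ be the Jacobian of $y^2+y=x^5$, which has CM by $\Z[\zeta_5]$. Then $\cN_A$ consists of the elements of $\GSp(4,\Zh)$ that conjugate $\zeta_5$ to one of its powers. There is a basis $\{P,Q\}$ of $A[(1-\zeta_5)^2]$ such that
\[ G_A=\{x\in\cN_A : xP=P \text{ and } xQ\in\langle Q\rangle\}. \]
The index is $20$, so the bound in part (1) is attained again. The proof is in Example \ref{ex-details}.
\end{example}

We make no claim about running time. Our algorithm computes division fields and uses exhaustive searches, so the method of \cite{lry} is far more practical for the curves that it covers.

Section \ref{sec-notation} fixes notation and states the results of Deligne and of Shimura--Taniyama on which we rely. Section \ref{sec-ambient} shows that $\cN_A$ is a group and finds equations for it. We treat the index in Section \ref{sec-index} and the level in Section \ref{sec-level}. Section \ref{sec-proof} gives the algorithm and proves Theorem \ref{main} and Corollary \ref{cor-decide}. Theorem \ref{thm-counter} is proved in Section \ref{sec-minimal}.

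\section{Notation and previous results}\label{sec-notation}

Throughout, $A/F$ has CM by an \'etale algebra $\cE$. We write $\Lambda=H_1(A(\CC),\Z)\cong\Z^{2g}$ and $V=\Lambda\otimes\Q$, and we let $\psi$ be the Riemann form of a polarization defined over $F$. For a number field $k$, we write $\Delta_k$ for its discriminant, $\II_k$ for its finite id\`eles, and $\art_k\colon\II_k\to\Gal(k^{\mathrm{ab}}/k)$ for the arithmetic Artin map. This map is surjective if $k$ is totally imaginary. Complex conjugation is denoted by $\iota$.

\subsection{The tori attached to $A$}
The $\cE$-module $V$ is free of rank one, so $V\otimes\Qb$ is a sum of lines indexed by the $2g$ homomorphisms $\tau\colon\cE\to\Qb$. The cocharacter group of the torus $\cE^\times\subseteq\GL(V)$ is therefore $\Z^{2g}$, with Galois action $(\gamma x)_\tau=x_{\gamma^{-1}\tau}$. The Hodge cocharacter $\mu$ has $\mu_\tau=1$ if $\tau$ occurs in $\Lie(A_{\Qb})$, and $\mu_\tau=0$ otherwise. We use the following notation.
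\begin{itemize}
\item $\tX\subseteq\Z^{2g}$ is the span of the Galois conjugates of $\mu$, the lattice $X$ is its saturation, and $z$ is the exponent of $X/\tX$.
\item $\tT$ and $T\subseteq\GL(V)$ are the tori over $\Q$ with cocharacter groups $\tX$ and $X$, and $\lambda\colon\tT\to T$ is the natural isogeny (compare \cite[2.2]{cm}).
\item $K$ is the fixed field of the kernel of the Galois action on $X$, and $\Gamma=\Gal(K/\Q)$.
\item $W=T(\Q)\cap\GL(\Lambda)$ and $w=|W|$.
\end{itemize}
The torus $T$ is the Mumford--Tate group of $A$. It lies in $\GSp(V,\psi)$, it contains the scalars, and $T(\R)$ contains the complex structure $I$ of $V\otimes\R$. Hence $W$ preserves the definite form $\psi(x,Iy)$, and so $W$ is finite. The field $K$ is the Galois closure of the field of definition of $\mu$, and both are CM fields. In particular, $\iota$ is central in $\Gamma$, and $\gamma\mu+\iota\gamma\mu=(1,\dots,1)$ for all $\gamma\in\Gamma$.

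We put $T(\Z_p)=T(\Q_p)\cap\GL(2g,\Z_p)$ and $T(\Zh)=\prod_pT(\Z_p)$, and we regard each factor as a subgroup of the product. Let $\cC_p=T(\Z_p)\cap\lambda(\tT(\Q_p))$. The inverse image of $\cC_p$ in $\tT(\Q_p)$ is compact, so it lies in the maximal compact subgroup. It follows that $\cC_A=\prod_p\cC_p$ and that this group is compact. Since $zX\subseteq\tX$, the $z$-th power map of $T$ factors through $\lambda$. Thus
\begin{equation}\label{eq-zpower}
t^z\in\cC_A\qquad\text{for all } t\in T(\Zh).
\end{equation}

If $\mu$ is defined over a number field $k$, we have the reflex norms
\[ \tr_k=N_{k/\Q}\circ\mu\colon\Res_{k/\Q}\Gm\to\tT \qquad\text{and}\qquad r_k=\lambda\circ\tr_k. \]
They satisfy $\tr_{k'}=\tr_k\circ N_{k'/k}$ for $k\subseteq k'$. By the definition of $\tX$, the map $\tr_k$ is surjective on cocharacters, so its kernel is a torus.

\begin{remark}
We have $z=1$ if $g\leq3$. Indeed, $\tX$ lies in the saturated lattice of all $x$ for which $x_\tau+x_{\iota\tau}$ is independent of $\tau$. As coordinates on this lattice, take that common value and the $x_\tau$ with $\mu_\tau=0$. Then $\mu=(1,0)$, and the conjugates of $\mu$ come in pairs $(1,v)$ and $(1,\mathbf 1-v)$ with $v\in\{0,1\}^g$. For $g\leq 3$, one of $v$ and $\mathbf 1-v$ has at most one non-zero entry. So $\tX$ is spanned by $(1,0)$, $(0,\mathbf 1)$, and some standard basis vectors, and it is saturated.
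\end{remark}

\subsection{Hodge classes}\label{sec-hodge}
The group $T$ is reductive and contains the scalars. By \cite[Propositions 3.1 and 3.4]{deligne}, it is therefore the subgroup of $\GL(V)$ that fixes the $T$-invariant vectors of all the spaces $\End(V)^{\otimes m}$, and these vectors are the Hodge classes. Tensoring with the identity embeds each space in the next, so the stabilizers form a descending chain and a single $m$ suffices. We fix such an $m$ and let $\cH$ be the lattice of $T$-invariants in $\End(\Lambda)^{\otimes m}$. The next statement follows from the fact that Hodge classes on powers of $A$ are absolutely Hodge.

\begin{theorem}[Deligne; {\cite[Theorem 2.11 and Proposition 2.9]{deligne}}]\label{thm-deligne}
The action of $G_A$ on $\End(\Lambda)^{\otimes m}\otimes\Zh$ preserves the $\Z$-lattice $\cH$, and the resulting homomorphism $\theta\colon\Gal_F\to\GL(\cH)$ has finite image.
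\end{theorem}

In particular, each component $\rho_A(\sigma)_p$ normalizes $T_{\Q_p}$. Let $F_1$ be the fixed field of $\ker\theta$, and put
\[ L=F_1K \qquad\text{and}\qquad G_A^0=\rho_A(\Gal_{F_1})=G_A\cap T(\Af). \]

\begin{lemma}\label{lem-minkowski}
Let $N\geq3$, let $\sigma\in\Gal_F$, and let $t\in T(\Zh)$. If $\rho_A(\sigma)t\equiv1\bmod N$, then $\sigma\in\Gal_{F_1}$. In particular, $F_1\subseteq F(A[N])$.
\end{lemma}

\begin{proof}
The element $\rho_A(\sigma)t$ acts on $\cH$ as $\theta(\sigma)$. Since $\cH$ is saturated in $\End(\Lambda)^{\otimes m}$, we get $\theta(\sigma)\equiv1\bmod N$. By Minkowski's lemma, an integer matrix of finite order with this property is the identity.
\end{proof}

\subsection{Complex multiplication}
The group $G_A^0$ commutes with $\cE$, so the action of $\cE$ is defined over $F_1$. Hence $\mu$ is defined over $F_1$ as well.

\begin{theorem}[Shimura--Taniyama; see {\cite[Section 7]{st}}]\label{thm-cm}
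Let $k$ be a finite extension of $F_1$. There is a homomorphism $\varepsilon_k\colon\II_k\to T(\Q)$ such that
\[ \rho_A(\art_k(s))=\varepsilon_k(s)\,r_k(s)^{-1}\qquad\text{for all } s\in\II_k. \]
It is trivial on the local units at each place of good reduction.
\end{theorem}

The reference assumes that $\cE$ is a field, and gives values in $\cE^\times$. The general case follows by decomposing $A$ up to isogeny with the idempotents of $\cE$. The formula then shows that $\varepsilon_k(s)\in\cE^\times\cap T(\Af)=T(\Q)$.

\subsection{Bad primes and auxiliary primes}
Let $S$ be the set of primes that divide $\Delta_F$ or lie below a place of bad reduction of $A$. We have $F_1\subseteq F(A[3])\cap F(A[4])$ by Lemma \ref{lem-minkowski}, so $F_1$ is unramified outside $S$. The same then holds for $K$, which is the Galois closure of a subfield of $F_1$, and hence for $L$. Since $K\neq\Q$, the set $S$ is not empty.

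\begin{definition}\label{def-omega}
If $z=1$, let $\Omega=\emptyset$. If $z>1$, let $K'$ be the maximal abelian extension of $K(\zeta_z)$ that has exponent dividing $z$ and is unramified outside $z\Delta_K$. It is a finite Galois extension of $\Q$. Let $\Omega$ consist of the prime divisors of $z$ and, for each conjugacy class of $\Gal(K'/\Q)$, one prime $q\nmid z\Delta_K$ whose Frobenius lies in that class.
\end{definition}

\section{Describing the Ambient Group}\label{sec-ambient}

When $z=1$, the group $\cN_A$ is cut out by the Galois action on Hodge classes. This is a familiar way to describe monodromy groups; see for instance \cite{ggl}. When $z>1$, the Hodge classes of $A$ do not distinguish $\cC_A$ from $T(\Zh)$. We recover the missing information from a second abelian variety. The following lemma is a form of the standard description of the Serre torus of $K$ by CM types.

\begin{lemma}\label{lem-B}
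There is a CM abelian variety $B/F$ such that $A\times B$ has $z=1$.
\end{lemma}

\begin{proof}
For each CM type $\Phi\subseteq\Gamma$ of $K$, choose an abelian variety $B_\Phi$ of type $(K,\Phi)$. All of these are defined over some finite extension $k$ of $F$. Let $B=\Res_{k/F}\prod_\Phi B_\Phi$. Over $\Qb$, it is a product of abelian varieties with CM by $K$, and every $B_\Phi$ is a factor.

Let $T'$ and $\mu'$ be the Mumford--Tate group and the Hodge cocharacter of $A\times B$. The torus $T'$ splits over $K$. We must show that the map $\Z[\Gamma]\to X_*(T')$ given by $\gamma\mapsto\gamma\mu'$ is surjective. Its cokernel is finite, so it is enough to show that the transpose $X^*(T')\to\Z^\Gamma$ has saturated image.

The group $X^*(T')$ is generated by the coordinates $\tau$. The image of $\tau$ is the function $n(\gamma)=\mu'_{\gamma^{-1}\tau}$, which has values in $\{0,1\}$ and satisfies $n(\gamma)+n(\iota\gamma)=1$. Every such function occurs, because the identity embedding for the factor $B_\Phi$ gives the indicator function of $\Phi^{-1}$. These functions span the lattice of all $n$ for which $n(\gamma)+n(\iota\gamma)$ is constant, and this lattice is saturated.
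\end{proof}

Fix any $B$ as in the statement of the lemma, with $B=0$ if $z=1$. Let $T'$, $\cH'$, and $\theta'$ be the objects attached to $A\times B$. For each $c$ in the finite group $\theta'(\Gal_F)$, let
\[ Z_c=\{x\in\GL(V)\times\GL(H_1(B(\CC),\Q)) : xh=c(h)\text{ for all }h\in\cH'\}, \]
regarded as an affine variety over $\Q$. Write $\pr$ for the projection to $\GL(V)$, and define
\[ U_c=Z_c\times\tT,\qquad f_c\colon U_c\to\GL(V),\qquad f_c(x,t)=\pr(x)\lambda(t). \]

\begin{proposition}\label{prop-ambient}
The group $G_A$ normalizes $\cC_A$, so $\cN_A$ is a closed subgroup of $\GL(2g,\Zh)$. Moreover, $\cN_A=\GL(2g,\Zh)\cap\bigcup_cf_c(U_c(\Af))$.
\end{proposition}

\begin{proof}
The conjugates of $\mu'$ span $X_*(T')$, and $\pr$ maps them to the conjugates of $\mu$. Hence $\pr(X_*(T'))=\tX$, and $\pr\colon T'\to T$ factors through $\lambda$.

Let $\sigma\in\Gal_F$ and let $p$ be a prime. The element $\rho_{A\times B}(\sigma)_p$ normalizes $T'_{\Q_p}$, and it projects to $\rho_A(\sigma)_p$. So conjugation by $\rho_A(\sigma)_p$ preserves the sublattice $\tX$ of $X$, and lifts to an automorphism of $\tT_{\Q_p}$. It therefore preserves $\cC_p$. This proves the first assertion.

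If $c=\theta'(\sigma)$, then $Z_c(\Af)=\rho_{A\times B}(\sigma)T'(\Af)$, because $T'$ is the pointwise stabilizer of $\cH'$. Since $\pr(T'(\Af))\subseteq\lambda(\tT(\Af))$, we obtain
\[ f_c(U_c(\Af))=\rho_A(\sigma)\lambda(\tT(\Af)). \]
The intersection of this set with $\GL(2g,\Zh)$ is $\rho_A(\sigma)\cC_A$. Now take the union over $\sigma$.
\end{proof}

\section{Determining the Index}\label{sec-index}

We first identify the image of the reflex norm with a group of ordinary norms.

\begin{lemma}\label{lem-norm}
We have $\tr_K(\II_K)=N_{K/\Q}(\tT(K\otimes\Af))$. Consequently, $t^{[L:\Q]}\in\tr_L(\II_L)$ for all $t\in\tT(\Af)$.
\end{lemma}

\begin{proof}
The group $\tT(K\otimes\Af)=\tX\otimes\II_K$ is generated by the elements $\gamma\mu\otimes s=\gamma(\mu\otimes\gamma^{-1}s)$, and the norm of such an element is $\tr_K(\gamma^{-1}s)$. This gives the equality. For $t\in\tT(\Af)$ we may thus write $t^{[K:\Q]}=N_{K/\Q}(t)=\tr_K(s)$ with $s\in\II_K$. Regarding $s$ as an element of $\II_L$, we get $\tr_L(s)=\tr_K(s)^{[L:K]}=t^{[L:\Q]}$.
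\end{proof}

For $g=1$, the second part of the next theorem is the formula of Campagna and Pengo \cite[Theorem 1.1]{cp2}. Cohomological bounds for the cokernel of a reflex norm with connected kernel also appear in work of Clozel and Ullmo \cite{cu}.

\begin{theorem}\label{thm-index}
The index $[\cN_A:G_A]$ divides $w\cdot|H_1(\Gamma,\tX)|\cdot[L\cap K^{\mathrm{ab}}:K]$. If $z=1$, then
\[ [\cN_A:G_A]=[W:W\cap G_A]\cdot\frac{[T(\Af):T(\Q)r_{F_1}(\II_{F_1})]}{[T(\Af):T(\Q)T(\Zh)]}. \]
\end{theorem}

\begin{proof}
Let $\cR=T(\Q)r_{F_1}(\II_{F_1})$. By Theorem \ref{thm-cm} we have $\cR=T(\Q)G_A^0$, so $\cR\cap T(\Zh)=WG_A^0$. Therefore
\begin{equation}\label{eq-index}
[\cN_A:G_A]=[\cC_A:\cC_A\cap G_A^0]=[\cC_A\cR:\cR]\cdot[\cC_A\cap WG_A^0:\cC_A\cap G_A^0].
\end{equation}
The last factor divides $[WG_A^0:G_A^0]=[W:W\cap G_A]$, and hence divides $w$.

For $k\in\{K,L\}$, put $Y_k=\tT(\Af)/\tT(\Q)\tr_k(\II_k)$. The map $\lambda$ sends $\tT(\Q)\tr_L(\II_L)$ into $\cR$, so $\cC_A\cR/\cR$ is a subquotient of $Y_L$. The kernel of $Y_L\to Y_K$ is a quotient of
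\[ \II_K/K^\times N_{L/K}(\II_L)\cong\Gal(L\cap K^{\mathrm{ab}}/K). \]
By Lemma \ref{lem-norm}, the group $Y_K$ is a quotient of $\tT(\mathbb A)/\tT(\Q)N_{K/\Q}(\tT(\mathbb A_K))$, where $\mathbb A$ and $\mathbb A_K$ are the full ad\`ele rings. Let $C_K$ be the id\`ele class group of $K$. Since $\tT(K)\cap\tT(\mathbb A)=\tT(\Q)$, the last quotient embeds in $\widehat H^0(\Gamma,\tX\otimes C_K)$. The Tate--Nakayama theorem \cite{tate} identifies this group with $\widehat H^{-2}(\Gamma,\tX)=H_1(\Gamma,\tX)$. The divisibility follows.

If $z=1$, then $\cC_A=T(\Zh)$ contains $WG_A^0$, and $\cC_A\cR=T(\Q)T(\Zh)$. So (\ref{eq-index}) becomes the stated formula.
\end{proof}

\begin{example}\label{ex-details}
Let $A/\Q$ be the Jacobian of $y^2+y=x^5$, and put $\zeta=\zeta_5$ and $\varpi=1-\zeta$. The CM type is $\{1,2\}\subseteq(\Z/5\Z)^\times$, and its conjugates span a lattice of rank $3$. So $T$ is the torus of all $x$ in $\Res_{\Q(\zeta)/\Q}\Gm$ with $x\bar x\in\Gm$, which is the centralizer of $\zeta$ in $\GSp(4)$. We have $z=1$, $w=10$, and $F_1=L=K=\Q(\zeta)$, and $\cN_A$ is as described in Example \ref{ex-intro}. As $\Gamma$ is cyclic,
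\[ H_1(\Gamma,X)\cong\widehat H^0(\Gamma,X)=\Z(1,1,1,1)/\Z(2,2,2,2). \]
By Theorem \ref{thm-index}, the index divides $20$.

At a prime of $K$ of norm $q$ prime to $5$, the Frobenius endomorphism is $-J(\chi,\chi)$, where $J(\chi,\chi)$ is the Jacobi sum of a character of order $5$. We have
\[ J(\chi,\chi)+q=\sum_{u\neq0,1}(\chi(u)-1)(\chi(1-u)-1)\equiv0\bmod\varpi^2 \]
and $q\equiv1\bmod 5$. So $G_A^0$ lies in the kernel of $T(\Zh)\to(\Z[\zeta]/\varpi^2)^\times$. The target has order $20$ and is generated by $\zeta$ and the scalars, so this map is onto. Hence the index is $20$, and $G_A^0$ is the whole kernel.

An element of $\cN_A$ that acts trivially on $A[\varpi^2]$ commutes with $\zeta$, since distinct powers of $\zeta$ are distinct modulo $\varpi^2$. Thus $\cN_A/G_A^0$ acts faithfully on $A[\varpi^2]\cong\mathbb F_5^2$. Its subgroup $G_A/G_A^0$ is cyclic of order $4$ and fixes the rational point $P=[(0,0)-\infty]$. Taking for $Q$ a second eigenvector, we obtain the description in Example \ref{ex-intro}.
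\end{example}

\section{Determining a Level of Definition}\label{sec-level}

We must show that an element of $\cN_A$ that is congruent to $1$ modulo $M$ lies in $G_A$. We first prove this for elements of $\cC_A$, one prime at a time. We then use the auxiliary primes to show that the element does lie in $\cC_A$. The first lemma is the usual inertia argument (compare \cite{ribet} and \cite{lombardo}), applied to $\tT$.

\begin{lemma}\label{lem-good}
If $p\notin S$, then $\cC_p\subseteq G_A$.
\end{lemma}

\begin{proof}
The prime $p$ is unramified in $L$. So $\tr_L$ extends to a surjection of tori over $\Z_p$ whose kernel is a torus. By Lang's theorem and Hensel's lemma, it maps $(\OO_L\otimes\Z_p)^\times$ onto the maximal compact subgroup of $\tT(\Q_p)$. Every element of $\cC_p$ is therefore of the form $r_L(u)$ with $u\in(\OO_L\otimes\Z_p)^\times$. As $A$ has good reduction above $p$, Theorem \ref{thm-cm} gives $r_L(u)=\rho_A(\art_L(u))^{-1}$.
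\end{proof}

For the rest of this section, $e$ is either of the integers $z[\cN_A:G_A]$ and $zw[L:\Q]$.

\begin{lemma}\label{lem-exponent}
For every $t\in T(\Zh)$, we have $t^e\in\cC_A\cap G_A$.
\end{lemma}

\begin{proof}
We have $t^z\in\cC_A$ by (\ref{eq-zpower}). The abelian group $\cC_A/(\cC_A\cap G_A)$ has order $[\cN_A:G_A]$, which settles the first value of $e$. For the second, Lemma \ref{lem-norm} gives $s\in\II_L$ with
\[ t^{z[L:\Q]}=r_L(s)=\varepsilon_L(s)\rho_A(\art_L(s))^{-1}. \]
Then $\varepsilon_L(s)\in T(\Q)\cap\GL(2g,\Zh)=W$, so the $w$-th power of the right side lies in $G_A$.
\end{proof}

\begin{proposition}\label{prop-cartan}
Let $\Sigma$ be a finite set of primes containing $S$, and let $M_\Sigma=\prod_{p\in\Sigma}p^{1+v_p(2e)}$. Let $x\in T(\Zh)$ satisfy $x\equiv1\bmod M_\Sigma$. Then $x_p\in\cC_p\cap G_A$ for all $p\in\Sigma$. If in addition $x\in\cC_A$, then $x\in G_A$.
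\end{proposition}

\begin{proof}
Let $p\in\Sigma$. The matrix $u=\log(x_p)/e$ has entries in $2p\Z_p$. So $n\mapsto\exp(nu)$ is given by a power series that converges on $\Z_p$ and has values in $\GL(2g,\Z_p)$. For $n\in e\Z$ the value is a power of $x_p$, and lies in $T$. A non-zero power series that converges on $\Z_p$ has finitely many zeros there, so the equations of $T$ hold at $\exp(nu)$ for all $n\in\Z_p$. Hence $y=\exp(u)$ lies in $T(\Z_p)$, and $x_p=y^e$. Lemma \ref{lem-exponent} gives the first claim.

If $x\in\cC_A$, then the other components of $x$ lie in $G_A$ by Lemma \ref{lem-good}. Since $G_A$ is closed, it contains $x$.
\end{proof}

When $z>1$, membership in $\cC_A$ is a non-trivial condition on $T(\Zh)$ at infinitely many primes. For elements of $\cN_A$, finitely many of these conditions imply the rest.

\begin{proposition}\label{prop-aux}
Let $x\in\cN_A\cap T(\Zh)$. If $x_p\in\cC_p$ for all $p\in S\cup\Omega$, then $x\in\cC_A$.
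\end{proposition}

\begin{proof}
We may assume that $z>1$. We have $x\in G_A^0\cC_A$, so Theorem \ref{thm-cm} lets us write
\[ x=a\cdot\lambda(t)\qquad\text{with } a\in T(\Q)\text{ and } t\in\tT(\Af). \]
The fiber $D=\lambda^{-1}(a)$ is a finite \'etale scheme over $\Q$, and it is a torsor under $\ker\lambda$. For each prime $p$, translation by $t_p$ identifies $D_{\Q_p}$ with $\lambda^{-1}(x_p)$. Thus $x_p\in\cC_p$ if and only if $D(\Q_p)\neq\emptyset$.

We claim that all points of $D$ are defined over the field $K'$ of Definition \ref{def-omega}. If $p\nmid z\Delta_K$, then $\lambda$ extends to a finite \'etale map of tori over $\Z_p$. The element $x_p$ lies in a compact subgroup of $T(\Q_p)$, so it is a $\Z_p$-point of the target. Hence $D$ is unramified at $p$. Moreover, over $K(\zeta_z)$ the group $\ker\lambda$ is constant of exponent $z$. So the points of $D$ generate an abelian extension of $K(\zeta_z)$ of exponent dividing $z$. This proves the claim.

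For $p\nmid z\Delta_K$, it follows that $D(\Q_p)\neq\emptyset$ if and only if a Frobenius element at $p$ has a fixed point in $D(K')$. This depends only on the Frobenius class of $p$ in $\Gal(K'/\Q)$. Every class is represented by a prime of $\Omega$, so $x_p\in\cC_p$ for all $p\nmid z\Delta_K$. The remaining primes belong to $S\cup\Omega$.
\end{proof}

\begin{theorem}\label{thm-level}
The integer $M=\prod_{p\in S\cup\Omega}p^{1+v_p(2e)}$ is a level of definition.
\end{theorem}

\begin{proof}
Let $x\in\cN_A$ satisfy $x\equiv1\bmod M$. Since $S$ is not empty, $M\geq3$, and Lemma \ref{lem-minkowski} shows that $x\in T(\Zh)$. By Proposition \ref{prop-cartan}, we have $x_p\in\cC_p$ for all $p\in S\cup\Omega$. Proposition \ref{prop-aux} then gives $x\in\cC_A$, and the last part of Proposition \ref{prop-cartan} gives $x\in G_A$.
\end{proof}

\begin{remark}
The exponents in $M$ cannot be lowered in general. Let $E/\Q$ be the curve of conductor $49$ in \cite[Example 1.2]{lry}. There, $G_E^0$ is the kernel of a quadratic character $\eta$ of $\cC_E$ defined modulo $7$, with $\eta(-1)=-1$. Let $p\neq2,7$, and let $F$ be the subfield of $\Q(\zeta_{p^{n+1}})$ of degree $p^n$, with $n\geq1$. Over $F$ the index is $2p^n$, and $e=2p^n$ gives $M=7p^{n+1}$. The image contains neither the scalar $-1\in\cC_7$ nor the scalar $1+p^n\in\cC_p$, the latter because its determinant acts non-trivially on $F$. So $M$ divides every level. This family also shows that the index can grow linearly with $[F:\Q]$.

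For the prime $2$, take the twist of $E/\Q$ by $2$, for which $e=2$ gives $M=56$. If $\chi$ is the character of $\Q(\sqrt2)$, then $\eta\cdot(\chi\circ\det)$ is trivial on the Cartan part of the image. It is non-trivial at $-1\in\cC_7$ and at $(5,1)\in\cC_2\cong\Z_2^\times\times\Z_2^\times$. So again $M$ divides every level.
\end{remark}

\section{Proof of the Main Result}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
By Proposition \ref{prop-ambient} and Theorems \ref{thm-index} and \ref{thm-level}, only the bound $c(g)[F:\Q]$ remains. Both $w$ and $[F_1:F]$ are at most $|\GL(2g,\mathbb F_3)|$, by Minkowski's lemma and Lemma \ref{lem-minkowski}. Also, $[L:K]\leq[F_1:\Q]$. Finally, $\tX$ is spanned by the orbit of a vector in $\{0,1\}^{2g}$ under a group of permutations. So the pair $(\Gamma,\tX)$ belongs to an explicit finite list that depends only on $g$.
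\end{proof}

For part (3), we assume that $A$ is given as a subvariety of some $\mathbb P^n_F$, together with its origin and addition law. We take $\psi$ to be the Riemann form of the hyperplane class. We pass from equations to homology by effective real algebraic geometry, in the spirit of \cite{ptvl}.

\begin{lemma}\label{lem-effective}
One can compute a basis of $\Lambda$ and, in this basis, the form $\psi$, the matrix of any given endomorphism of $A_{\Qb}$, and the representation $\rho_{A,N}\colon\Gal(F(A[N])/F)\to\GL(2g,\Z/N\Z)$ for any given $N$.
\end{lemma}

\begin{proof}
The spaces $A(\CC)$ and $\mathbb P^n(\CC)$ are compact semialgebraic sets defined over the real algebraic numbers. Such a set can be triangulated effectively, compatibly with finitely many given semialgebraic subsets \cite[Chapters 5 and 11]{bpr}. This computes its connected components, homology, and cup products. Triangulating a mapping cylinder computes the effect of a continuous semialgebraic map on homology and cohomology. We obtain $\Lambda$ and the matrices of endomorphisms, and we obtain $\psi$ from the inclusion $A(\CC)\to\mathbb P^n(\CC)$.

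Represent a basis vector $v$ of $\Lambda$ by a semialgebraic loop $\ell\colon[0,1]\to A(\CC)$ based at the origin. Compute the component through $(0,0)$ of $\{(t,P):NP=\ell(t)\}$. Its point above $t=1$ is the torsion point corresponding to $v/N$. This gives the algebraic coordinates of the desired basis of $A[N]$, and hence $\rho_{A,N}$.
\end{proof}

\subsection{Algorithm to compute the adelic image}
We now check that each object used above can be computed.

\begin{enumerate}
\item List the closed subvarieties of $(A\times A)_{\Qb}$, and keep those that are graphs of endomorphisms. Stop at an endomorphism $\alpha$ whose characteristic polynomial on $\Lambda$ is square-free. One exists, because an \'etale $\Q$-algebra is generated by one element. Take $\cE=\Q[\alpha]$. The eigenvalues of $\alpha$ on $\Lie(A_{\Qb})$ give $\mu$. Linear algebra then gives $\tX$, $X$, $z$, $K$, and equations for $\lambda\colon\tT\to T$. We find $W$ by testing the finitely many roots of unity of $\cE$.

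\item For $m=1,2,\dots$, compute the $T$-invariants of $\End(\Lambda)^{\otimes m}$ and their pointwise stabilizer, until the stabilizer equals $T$. This gives $\cH$.

\item Let $y\mapsto y^\dagger$ be the adjoint with respect to $\psi$, and let $b$ be the $m$-th tensor power of the form $\operatorname{Tr}(xy^\dagger)$ on $\End(V)$. The form $b$ is invariant under $\GSp(V,\psi)$, and hence under $G_A$. The adjoint of $y$ with respect to the definite form $\psi(\cdot,I\,\cdot)$ is $(I^{-1}yI)^\dagger$, and $I$ acts trivially on $\cH$. So $b$ is positive definite on $\cH$, and we can list the finite group $\operatorname{O}(\cH,b)$. Reduction modulo $3$ is injective on this group. Thus $\theta(\sigma)$ is the unique element of $\operatorname{O}(\cH,b)$ that acts on $\cH/3\cH$ as $\rho_{A,3}(\sigma)$ does. This gives $\theta$, $F_1$, and $L$.

\item If $z=1$, let $B=0$. Otherwise, list the abelian varieties $B/F$, each with an endomorphism as in (1), until $A\times B$ has $z=1$. The search ends by Lemma \ref{lem-B}. Applying (2) and (3) to $A\times B$ gives $\cH'$ and $\theta'$, and so the morphisms $f_c\colon U_c\to\GL(2g)$ of Proposition \ref{prop-ambient}.

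\item The variety $A$ has potentially good reduction everywhere. So it has good reduction at a place $v$ if and only if $F(A[N])/F$ is unramified at $v$, where $N\in\{3,4\}$ is prime to $v$ \cite[Section 2 and Theorem 6]{st}. This gives $S$. If $z>1$, construct $K'$ by Kummer theory, and list primes until every Frobenius class has appeared. This gives $\Omega$.

\item By Theorem \ref{thm-level}, we now know a level of definition $M$. Lemma \ref{lem-effective} computes $\pi_M(G_A)$ as the image of $\rho_{A,M}$.
\end{enumerate}

The following algorithm therefore terminates and is correct, which proves part (3) of Theorem \ref{main}.

\begin{algorithm}\label{alg-main}\mbox{}

\noindent\textsc{Input:} A CM abelian variety $A$ over a number field $F$.

\noindent\textsc{Output:} A level of definition $M$, the group $\pi_M(G_A)$, and morphisms $f_c$ that describe $\cN_A$.
\begin{enumerate}
\item Compute $\lambda\colon\tT\to T$, together with $z$, $w$, and $K$.
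\item Compute $\cH$, and use $A[3]$ to compute $\theta$ and $L$.
\item Find $B$ such that $A\times B$ has $z=1$, and compute the morphisms $f_c$.
\item Compute $S$ and $\Omega$. Put $e=zw[L:\Q]$ and $M=\prod_{p\in S\cup\Omega}p^{1+v_p(2e)}$.
\item Return $M$, the image of $\rho_{A,M}$, and the $f_c$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Corollary \ref{cor-decide}]
The first-order theory of the ring $\Af$, with a predicate for the subring $\Zh$, is decidable. This is a consequence of the theorems of Feferman and Vaught \cite{fv} and of Ax \cite{ax} that goes back to Weispfenning; see \cite{dm}. The morphisms $f_c$ give a first-order formula for membership in $\cN_A$. A matrix $x\in\cN_A$ lies in $G_A$ if and only if $x=h+My$, where $y$ has entries in $\Zh$ and $h$ belongs to a fixed finite set of integer lifts of $\pi_M(G_A)$. So we can also write down a formula for $G_A$. The statements ``$[\cN_A:G_A]\leq n$,'' ``$N$ is a level of definition,'' and ``$G_A$ is conjugate to $G_{A'}$'' are then first-order sentences, and can be decided.
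\end{proof}

\section{Minimal Levels of Definition}\label{sec-minimal}

In the Hodge-maximal case, levels behave as they do for elliptic curves.

\begin{proposition}
If $z=1$, there is an integer $M_A$, with all prime factors in $S$, such that $N\geq3$ is a level of definition if and only if $M_A$ divides $N$.
\end{proposition}

\begin{proof}
For $N\geq3$, Lemma \ref{lem-minkowski} shows that $\ker\pi_N$ is the product of the groups $\{t\in T(\Z_p):t\equiv1\bmod p^{v_p(N)}\}$. This product lies in the closed group $G_A$ if and only if each factor does. For each $p$, take the least exponent for which the factor lies in $G_A$. By Theorem \ref{thm-level} it exists, and it is $0$ for $p\notin S$.
\end{proof}

The counterexample for $z>1$ rests on an unramified extension that lies in the $q$-division field for infinitely many primes $q$, but not in the division fields at the bad primes.

For the rest of the paper, let $J$ be the Jacobian of $y^2=x^{23}+1$, let $\zeta=\zeta_{23}$, and let $K=\Q(\zeta)$. Then $J$ has CM by $\Z[\zeta]$, of type $\{\sigma_1,\dots,\sigma_{11}\}$, where $\sigma_a(\zeta)=\zeta^a$. This type is nondegenerate \cite{kubota}. That is, $T$ is the torus of all $x$ in $\Res_{K/\Q}\Gm$ for which $\nu(x)=x\bar x$ lies in $\Gm$. So for $J/K$ we have $F_1=K$ and $W=\langle-\zeta\rangle$, the character $\nu\circ\rho_J$ is the cyclotomic character, and
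\[ r_K(s)=\prod_{a=1}^{11}\sigma_a^{-1}(s). \]
Both $K$ and its subfield $k=\Q(\sqrt{-23})$ have class number $3$ (see \cite{washington}). Let $H$ be the Hilbert class field of $k$, which is an $S_3$-extension of $\Q$. We write $G_{J/K}$ and $\cN_{J/K}$ when the base field matters. The group $\cC_J$ does not depend on it.

\begin{lemma}\label{lem-H}
There are infinitely many primes $q$ with $H\subseteq K(J[q])$.
\end{lemma}

\begin{proof}
For $x\in T$, put $\beta(x)=N_{K/k}(x)\nu(x)^{-4}$. Let $s\in\II_K$ and $n=N_{K/k}(s)$. Seven of the integers $1,\dots,11$ are squares modulo $23$, namely $1,2,3,4,6,8,9$. So $N_{K/k}(r_K(s))=n^7\bar n^4$. Also $\nu(r_K(s))=n\bar n$, and hence $\beta(r_K(s))=n^3$. For $\sigma=\art_K(s)$, Theorem \ref{thm-cm} gives
\[ \beta(\rho_J(\sigma))=\beta(\varepsilon_K(s))\,n^{-3}, \]
and this id\`ele of $k$ is a unit at every prime.

The element $\alpha=(3+\sqrt{-23})/2$ generates $\mathfrak a^3$, where $\mathfrak a$ is a prime of $k$ of norm $2$. The class of $\mathfrak a$ generates the class group. Write the ideal of $n$ as $\mathfrak a^i(\gamma)$, with $i\in\{0,1,2\}$ and $\gamma\in k^\times$. Then $\sigma$ fixes $H$ if and only if $i=0$. Comparing ideals gives $\beta(\varepsilon_K(s))=\pm\alpha^i\gamma^3$, so
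\[ \beta(\rho_J(\sigma))=\alpha^i(\pm\gamma/n)^3, \]
where $\gamma/n$ is a unit at all odd primes.

The polynomial $Y^3-\alpha$ is irreducible over $k$, because $\mathfrak a$ is not principal. By Chebotarev's theorem, there are infinitely many odd primes $\mathfrak q$ of $k$ modulo which $\alpha$ is not a cube. Let $q$ be the rational prime below such a $\mathfrak q$. If $\sigma$ fixes $J[q]$, then $\beta(\rho_J(\sigma))\equiv1\bmod\mathfrak q$. This forces $i=0$, so $\sigma$ fixes $H$.
\end{proof}

\begin{lemma}\label{lem-cubic}
Let $N$ be a product of powers of $2$, $7$, and $23$. Then every cubic extension of $K$ inside $K(J[N])$ lies in $K(\zeta_N)$. If $7\nmid N$, then $(\Z[\zeta]/N)^\times$ has order prime to $3$.
\end{lemma}

\begin{proof}
The residue fields of $K$ above $2$ and $23$ have $2^{11}$ and $23$ elements. Neither $2^{11}-1$ nor $22$ is divisible by $3$, which gives the second claim. The prime $7$ is inert in $K$, and $x\bar x=1$ has $7^{11}+1$ solutions in its residue field. This number is also prime to $3$. So $\{x\in(\Z[\zeta]/N)^\times:x\bar x=1\}$ has order prime to $3$. This group contains $\Gal(K(J[N])/K(\zeta_N))$. Since $K(J[N])/K$ is abelian, the first claim follows.
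\end{proof}

\begin{lemma}\label{lem-M0}
There is a level of definition $M_0$ for $J/K$ that is a product of powers of $2$ and $23$.
\end{lemma}

\begin{proof}
We have $-1\in\cC_J$, because the cocharacter $\mu+\iota\mu$ of scalars lies in $\tX$ and is defined over $\Q$. We also have $\sum_{a=1}^{11}a^{-1}\equiv12\bmod23$, so $\zeta^{12}=r_K(\zeta)\in\cC_J$. Hence $W\subseteq\cC_J$. If $u\in\II_K$ is a unit at every prime, then $r_K(u)\in\cC_J$ and $\varepsilon_K(u)\in W$, so $\rho_J(\art_K(u))\in\cC_J$. Therefore $\cN_{J/K}/\cC_J$ is a quotient of the class group of $K$, and it is killed by $3$.

Let $M_0=M_\Sigma$ as in Proposition \ref{prop-cartan}, with $\Sigma=\{2,23\}$. Then $\cC_J\cap\ker\pi_{M_0}\subseteq G_{J/K}$. So the abelian group $\cN_{J/K}/G_{J/K}\cong\cC_J/(\cC_J\cap G_{J/K})$ is a subquotient of $(\Z[\zeta]/M_0)^\times$, and its order is prime to $3$ by Lemma \ref{lem-cubic}. If $x\in\ker\pi_{M_0}$, then $x^3\in\cC_J\cap\ker\pi_{M_0}\subseteq G_{J/K}$, and hence $x\in G_{J/K}$.
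\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $C=\Q(\zeta_7+\zeta_7^{-1})$. The cubic extension $KH/K$ is unramified, while the cubic extension $KC/K$ is ramified at $7$. Let $F$ be one of the two other cubic extensions of $K$ inside $KHC$. It has degree $66$, it is unramified outside $\{7,23\}$, and $F/K$ is totally ramified at $7$.

The group $\Gal_K$ is generated by $\Gal_F$ and an inertia group at $7$. As $J$ has good reduction at $7$, Theorem \ref{thm-cm} shows that $\rho_J$ maps this inertia group into $\cC_J$. Thus $\cN_{J/F}=\cN_{J/K}$.

Let $q$ be as in Lemma \ref{lem-H}. Then $F\subseteq KHC\subseteq K(J[7q])$. So $G_{J/F}$ has index $3$ in $G_{J/K}$, and it contains every element of $G_{J/K}$ that is congruent to $1$ modulo $7q$. With Lemma \ref{lem-M0}, this shows that $7qM_0$ is a level of definition for $J/F$. This proves (2), with $M_1=7M_0$.

Now let $N$ be a product of powers of $2$, $7$, and $23$. If $F$ were contained in $K(J[N])$, it would be abelian over $\Q$ by Lemma \ref{lem-cubic}. Then $H\subseteq FC$ would be abelian over $\Q$ too, which is false. Hence $F\cap K(J[N])=K$, and $\pi_N(G_{J/F})=\pi_N(G_{J/K})$. It follows that $\pi_N^{-1}(\pi_N(G_{J/F}))$ contains $G_{J/K}$, which is strictly larger than $G_{J/F}$. This proves (1).

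Finally, each $qM_1$ is divisible by a minimal level of definition, and by (1) that level is divisible by $q$. So there are infinitely many minimal levels.
\end{proof}

\begin{remark}
The proof of part (1) uses only that the ambient group contains $G_{J/K}$. So auxiliary primes would be needed with any other ambient group that has this property.
\end{remark}

\end{document}
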